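\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}

\title{Spheres with $g_k=1$ via Gale duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng (2026) classified the homology $(d-1)$-spheres that satisfy $g_k=1$ and whose missing faces have dimension at most $d-k$, in three situations: when $d\geq 2k+1$, when $d=2k$ and there is a missing $k$-face, and when $d=2k=6$. We give a short proof of these results whose only deep ingredient is the weak Lefschetz property. The same argument settles the case they left open: a homology $(2k-1)$-sphere whose missing faces have dimension less than $k$ satisfies $g_k=1$ exactly when it is a join of three boundaries of simplices.
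\end{abstract}

\section{Introduction}

Which spheres come closest to equality in the Generalized Lower Bound Theorem without attaining it? By that theorem, a $(d-1)$-sphere satisfies $g_k\geq 0$ for $k\leq d/2$; see \cite{Stanley80} for polytopes and \cite{Adiprasito,PP,APP,KaruXiao} for spheres. Equality singles out the $(k-1)$-stacked spheres \cite{McMullenWalkup,Kalai,MuraiNevo}. The next value was first treated by Nevo and Novinsky \cite{NevoNovinsky}, who described the spheres with $g_2=1$. Novik and Zheng \cite{NZ} extended this description to higher $k$ for spheres without large missing faces, and they obtained further lower bounds for such spheres in \cite{NZ2}.

Our purpose is to give a simpler proof of the two theorems of \cite{NZ}. In what follows, a \emph{sphere} is a $\Z/2\Z$-homology sphere, $S(j,d-1)$ is the class of $(d-1)$-spheres with no missing face of dimension above $j$, and $\partial\sigma^i$ is the boundary of an $i$-simplex. We prove two results.
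\begin{enumerate}
\item Suppose that $d\geq 2k$, that $\Delta\in S(d-k,d-1)$, and that $\Delta$ has a missing $k$-face if $d=2k$. Then $g_k(\Delta)=1$ exactly when $\Delta=\partial\sigma^{d-k}*\Gamma$ for a $(k-1)$-sphere $\Gamma$, or $\Delta=\partial\sigma^j*\partial\sigma^{d-j}$ with $k<j\leq d/2$; see Theorem~\ref{thm:first}.
\item A sphere in $S(k-1,2k-1)$ has $g_k=1$ exactly when it is a join of three boundaries of simplices; see Theorem~\ref{thm:second}.
\end{enumerate}
The first result is \cite[Theorem 4.1]{NZ}. The second is \cite[Theorem 5.6]{NZ} when $k=3$, and for $k\geq 4$ it answers \cite[Question 6.3]{NZ} affirmatively. Together they describe all spheres in $S(d-k,d-1)$ with $g_k=1$.

Novik and Zheng study the affine $k$-stress, in the sense of Lee \cite{Lee}, of a generically embedded sphere. We work with the Gale transform instead. Each vertex becomes a generic linear form, and the stress becomes a hyperplane in the space of forms of degree $k$. The cone lemma of \cite{NZ}, with its explicit lifting map, is then replaced by the remark that a generic vector avoids any proper subspace that does not depend on it. This remark and one dimension count prove the first result. They also show that the condition $g_k=1$ on a sphere in $S(k-1,2k-1)$ forces $g_{k-1}=1$ on its edge links, from which the second result follows by induction.

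Like \cite{NZ}, we use the Lefschetz property of spheres. We do not use the equality case of the Generalized Lower Bound Theorem, bounds on the numbers of missing faces, Macaulay's theorem, McMullen's integral formula, the Nevo--Novinsky theorem, edge contractions, or Alexander duality. No special analysis of $5$-spheres is needed.

Several ideas are borrowed. Lemma~\ref{lm:missing} and Proposition~\ref{prop:missing} follow the plan used for $d=2k$ in \cite[Section 4.2]{NZ}, which we carry out for all $d\geq 2k$ at once. Producing a stress from a missing face goes back to \cite{Kalai,NevoNovinsky}. Stresses on vertex stars, which underlie Proposition~\ref{prop:nomissing}, are exploited in \cite[Section 3]{NZ2}. The stars of the two ends of an edge are compared in \cite[Lemma 3.3]{NZ} in order to construct a stress; in Lemma~\ref{lm:edge} we compare them in order to bound $g_{k-1}$ of the link.

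Section~2 collects the background. Section~3 sets up the Gale transform and proves the algebraic lemmas. The two main results are proved in Sections~4 and~5, and Section~6 records what remains open.

\section{Preliminaries}

\subsection{Spheres and face numbers}

Let $\Delta$ be a simplicial complex with vertex set $V$. A \emph{missing face} of $\Delta$ is an inclusion-minimal subset of $V$ that is not a face; a missing $i$-face has $i+1\geq 2$ elements. For a face $\sigma$, put
\[
\st(\sigma)=\{F: F\cup\sigma\in\Delta\},\qquad \lk(\sigma)=\{F\in\st(\sigma): F\cap\sigma=\emptyset\}.
\]
We write $\overline{F}$ for the simplex on a set $F$, $\partial\overline{F}$ for its boundary, and $*$ for the join. Braces around vertices and edges are omitted.

A pure $(d-1)$-dimensional complex $\Delta$ is a \emph{$(d-1)$-sphere} if $\lk(\sigma)$ has the $\Z/2\Z$-homology of a sphere of dimension $d-1-|\sigma|$ for all $\sigma\in\Delta$, including $\sigma=\emptyset$. Its $(d-2)$-faces are called \emph{ridges}. We use three standard facts.
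\begin{enumerate}
\item[(S1)] Links in a sphere are spheres, and every missing face of $\lk(\sigma)$ equals $M\setminus\sigma$ for some missing face $M$ of $\Delta$. Thus $\Delta\in S(j,d-1)$ implies $\lk(\sigma)\in S(j,d-1-|\sigma|)$.
\item[(S2)] Each ridge of a sphere lies in exactly two facets, and one can walk between any two facets by crossing ridges. Hence a nonempty family of facets consists of all the facets, provided that each ridge of each member lies in a second member.
\item[(S3)] A $(d-1)$-sphere with $d+2$ vertices is a join of two boundaries of simplices. (By (S2), the complements of the facets form a graph in which any three vertices span zero or two edges. Such a graph is complete bipartite.)
\end{enumerate}

The next lemma is how we will recognize joins.

\begin{lemma}\label{lm:split}
Let $\tau$ be a missing face of a $(d-1)$-sphere $\Delta$, with $|\tau|\leq d$. Let $\G$ be a nonempty family of $(d+1-|\tau|)$-subsets of $V\setminus\tau$ such that, for all $G\in\G$,
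\begin{enumerate}
\item[\rm(a)] $\partial\overline{\tau}*\overline{G}\subseteq\Delta$, and
\item[\rm(b)] for each $w\in G$, the set $G\setminus w$ lies in a second member of $\G$.
\end{enumerate}
Then $\Delta=\partial\overline{\tau}*\Gamma$ for some $(d-|\tau|)$-sphere $\Gamma$.
\end{lemma}

\begin{proof}
By (S2), the sets $(\tau\setminus v)\cup G$ with $v\in\tau$ and $G\in\G$ are all the facets of $\Delta$. So $\Delta=\partial\overline{\tau}*\Gamma$, where $\Gamma$ is generated by $\G$. As $\Gamma=\lk(\tau\setminus v)$, it is a sphere.
\end{proof}

The \emph{$h$-polynomial} of a $(d-1)$-sphere $\Delta$ is
\[
h(\Delta,t)=\sum_j h_j(\Delta)t^j=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}.
\]
It is multiplicative under joins, and $h(\partial\sigma^i,t)=1+t+\dots+t^i$. We let $g_j=h_j-h_{j-1}$ be the coefficient of $t^j$ in $(1-t)h(\Delta,t)$ for \emph{every} $j$, including $j>d/2$. The Dehn--Sommerville relations $h_j=h_{d-j}$ \cite{Klee} give
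\begin{equation}\label{eq:DS}
g_k=0 \ \text{ for $(2k-2)$-spheres},\qquad g_k=-g_{k-1}\ \text{ for $(2k-3)$-spheres}.
\end{equation}

\subsection{The Stanley--Reisner ring}

Let $\Delta$ be a $(d-1)$-sphere, let $P=\R[x_v:v\in V]$, and write $x_F=\prod_{v\in F}x_v$. The \emph{Stanley--Reisner ring} of $\Delta$ is $P/I$, where $I$ is generated by the monomials $x_M$ of the missing faces $M$. For a face $\sigma$, set
\[
I_\sigma=(I:x_\sigma)=(x_{M\setminus\sigma}: M \text{ a missing face of }\Delta).
\]
Thus $I_\emptyset=I$, and $x_F\in I_\sigma$ if and only if $F\notin\st(\sigma)$. It will be important that these generators of $I_\sigma$ do not involve the variables $x_v$ with $v\in\sigma$.

Linear forms $\theta_1,\dots,\theta_d$ are a \emph{linear system of parameters} if $P/(I+(\theta_1,\dots,\theta_d))$ is finite-dimensional. Spheres are also homology spheres over $\R$ \cite[Lemma 2.1]{KaruXiao}, so by Reisner's theorem \cite{Reisner} the ring $P/I_\sigma$ of each star is Cohen--Macaulay of Krull dimension $d$. A linear system of parameters is therefore a regular sequence on every $P/I_\sigma$, and
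\[
A(\sigma):=P/(I_\sigma+(\theta_1,\dots,\theta_d))\quad\text{satisfies}\quad \dim A(\sigma)_j=h_j(\lk(\sigma))\ \text{ for all } j;
\]
see \cite[Chapter II]{Stanley96}. We need the following weak form of the algebraic $g$-theorem \cite{Adiprasito,PP,APP,KaruXiao}. It follows from \cite[Theorem 1.3]{KaruXiao} by extending scalars to $\R$.

\begin{theorem}\label{thm:WLP}
For every $(d-1)$-sphere there are linear forms $\theta_1,\dots,\theta_{d+1}\in P$ such that $\theta_1,\dots,\theta_d$ is a linear system of parameters and $\cdot\,\theta_{d+1}:A(\emptyset)_{j-1}\to A(\emptyset)_j$ is injective for $1\leq j\leq d/2$.
\end{theorem}

Both properties survive a small perturbation of $\Theta=(\theta_1,\dots,\theta_{d+1})$. Indeed, the first says that $P/(I+(\theta_1,\dots,\theta_d))$ vanishes in some degree. Given the first, the second says that $\dim (P/(I+(\Theta)))_j\leq g_j(\Delta)$ for $1\leq j\leq d/2$. These are lower bounds on the ranks of matrices that depend continuously on $\Theta$.

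\section{The exchange and link lemmas}

Throughout this section, $1\leq k\leq d/2$ and $\Delta\in S(d-k,d-1)$. In particular $\Delta\neq\partial\sigma^d$, so $c:=|V|-d-1$ is positive.

The forms in Theorem~\ref{thm:WLP} are linearly independent (take $j=1$). Hence $(\Theta)$ is the kernel of a graded surjection
\[
\pi:P\to R:=\R[t_1,\dots,t_c],\qquad x_v\mapsto \ell_v.
\]
The linear forms $\ell_v$ constitute the Gale transform of the vector configuration given by $\Theta$. Perturbing the $\ell_v$ slightly, and $\Theta$ along with them, we may assume that \emph{the $c|V|$ coefficients of the forms $\ell_v$ are algebraically independent over $\Q$}. Then any $c$ of these forms span $R_1$. Moreover, if $\F_v\subset\R$ is the field generated by the coefficients of all $\ell_w$ with $w\neq v$, then
\begin{equation}\label{eq:generic}
\text{no nonzero polynomial over $\F_v$ vanishes at the coefficients of $\ell_v$.}
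\end{equation}

For a graded $P$-module $N$, write $\widetilde N=N/(\Theta)N=N\otimes_PR$. We start with a dimension count of a standard type.

\begin{lemma}\label{lm:count}
Let $\sigma\subseteq\sigma'$ be faces of $\Delta$, and let $N=I_{\sigma'}/I_\sigma$. Then
\[
\dim\widetilde N_k\geq g_k(\lk(\sigma))-g_k(\lk(\sigma')),
\]
with equality if $\sigma=\emptyset$.
\end{lemma}

\begin{proof}
Let $B=N/(\theta_1,\dots,\theta_d)N$. Since $\theta_1,\dots,\theta_d$ is regular on $P/I_{\sigma'}$, the exact sequence $0\to N\to P/I_\sigma\to P/I_{\sigma'}\to0$ induces an exact sequence $0\to B\to A(\sigma)\to A(\sigma')\to 0$. Hence
\[
\dim B_k-\dim B_{k-1}=g_k(\lk(\sigma))-g_k(\lk(\sigma')).
\]
The inequality follows because $\widetilde N_k$ is the cokernel of $\cdot\,\theta_{d+1}:B_{k-1}\to B_k$. If $\sigma=\emptyset$, then $B\subseteq A(\emptyset)$, so this map is injective.
\end{proof}

By Theorem~\ref{thm:WLP}, the subspace
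\[
H:=\pi(I)_k\subseteq R_k
\]
has codimension $g_k(\Delta)$. Call a $k$-element set $F\subseteq V$ \emph{active} if $\ell_F:=\prod_{v\in F}\ell_v$ is not in $H$. Active sets are faces of $\Delta$. Call a vertex $v$ an \emph{apex} if $H$ is spanned by polynomials with coefficients in $\F_v$. For instance, $v$ is an apex if $H=\pi(J)_k$ for an ideal $J$ generated by monomials that do not involve $x_v$. Part (2) of the next lemma plays the role of the cone lemma of \cite{NZ}.

\begin{lemma}[Exchange]\label{lm:exchange}
Assume that $g_k(\Delta)\geq 1$.
\begin{enumerate}
\item[\rm(1)] Every $W\subseteq V$ with $|W|\geq c+k$ contains an active set. If $F\subseteq W$ is active and $w\in F$, then $F\setminus w$ lies in a second active subset of $W$.
\item[\rm(2)] If $F$ is active and $T$ is a set of apexes, then every $k$-subset of $F\cup T$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
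(1) Suppose that a product of $k$ linear forms is not in $H$. Given one of its factors and any $c$ vertices, we can replace that factor by $\ell_u$, for one of these vertices $u$, and stay outside $H$; this is because the $c$ forms span $R_1$. Choosing the $c$ vertices in $W\setminus F$ proves the second assertion. For the first, start from any product outside $H\neq R_k$, and replace its factors one at a time, each time using a new vertex of $W$.

(2) Exchanging one vertex at a time, it suffices to show that $(F\setminus w)\cup v$ is active whenever $F$ is active, $w\in F$, and $v\notin F$ is an apex. The subspace $\{z\in R_1: z\,\ell_{F\setminus w}\in H\}$ is cut out by linear equations over $\F_v$. It is proper, since it misses $\ell_w$. By \eqref{eq:generic}, it also misses $\ell_v$.
\end{proof}

A missing face of the largest allowed dimension supplies apexes.

\begin{lemma}\label{lm:missing}
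Assume that $g_k(\Delta)\leq 1$ and that $\tau$ is a missing $(d-k)$-face. Then $g_k(\Delta)=1$ and all vertices of $\tau$ are apexes. Moreover, if $\sigma\subset\tau$ and $|\sigma|=d-2k+1$, then every active set other than $\tau\setminus\sigma$ belongs to $\st(\sigma)$.
\end{lemma}

\begin{proof}
Fix such a $\sigma$ and let $\rho=\tau\setminus\sigma$, so that $|\rho|=k$. Since $\lk(\sigma)$ is a $(2k-2)$-sphere, Lemma~\ref{lm:count} and \eqref{eq:DS} show that $U:=(I+(\Theta)I_\sigma)_k$ has codimension $g_k(\Delta)\leq1$ in $(I_\sigma)_k$.

As $\tau$ is a missing face, $x_\rho$ is a minimal monomial generator of $I_\sigma$, and $x_\rho\notin I$. Hence $x_\rho$ occurs in no element of $U$. Let $J$ be the ideal generated by the other minimal monomial generators of $I_\sigma$. Then $J_k$ is spanned by the monomials of $(I_\sigma)_k$ other than $x_\rho$, and so $U\subseteq J_k\subsetneq (I_\sigma)_k$. It follows that $g_k(\Delta)=1$ and $U=J_k$. Applying $\pi$ gives $H=\pi(J)_k$.

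Consequently, the vertices of $\sigma$ are apexes, and every vertex of $\tau$ lies in some choice of $\sigma$. Finally, if $F\neq\rho$ is a $k$-set outside $\st(\sigma)$, then $x_F\in J_k$, so $F$ is not active.
\end{proof}

When $d=2k$ and there is no such missing face, we pass to edge links.

\begin{lemma}\label{lm:edge}
Assume that $d=2k\geq4$, $\Delta\in S(k-1,2k-1)$, and $g_k(\Delta)\leq1$. Then $g_{k-1}(\lk(uv))\leq g_k(\Delta)$ for every edge $uv$.
\end{lemma}

\begin{proof}
Let $N=I_{uv}/I_u$. By Lemma~\ref{lm:count} and \eqref{eq:DS}, $\dim\widetilde N_k\geq g_{k-1}(\lk(uv))$. We show that $\dim\widetilde N_k\leq g_k(\Delta)$.

The $R$-module $\widetilde N$ is generated by the classes of the monomials $x_{M\setminus uv}$, where $M$ is a missing face containing $v$. Let $X$ be the submodule generated by those with $u\notin M$, and let $Y$ be the submodule generated by those with $u\in M$. Then $\widetilde N=X+Y$, and $Y$ is generated in degrees at most $k-2$ because $|M|\leq k$. For $z\in R_1$, put
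\[
L(z)=X_k+zY_{k-1}\subseteq\widetilde N_k.
\]

Let $N'=I_v/I$. The inclusion $I_v\subseteq I_{uv}$ induces a map $\widetilde{N'}\to\widetilde N$. Its image contains the classes of all $x_{M\setminus v}$, and hence contains $X+\ell_uY$. Therefore, by Lemma~\ref{lm:count} and \eqref{eq:DS},
\[
\dim L(\ell_u)\leq\dim\widetilde{N'}_k=g_k(\Delta).
\]
The generators of $I_{uv}$ and $I_u$ do not involve $x_u$, so the relations among our generators of $N$ are generated by relations over $\Q[x_w:w\neq u]$. Thus $\widetilde N$, $X$, and $Y$ are defined over $\F_u$, and $\dim L(z)$ is the rank of a matrix whose entries are polynomials over $\F_u$ in the coefficients of $z$. Applying \eqref{eq:generic} to its minors, we obtain
\[
\dim L(z)\leq\dim L(\ell_u)\leq g_k(\Delta)\leq1\qquad\text{for all } z\in R_1.
\]

It remains to find $y\in R_1$ with $\widetilde N_k=L(y)$. If $Y_k=0$, any $y$ will do. Otherwise, since $Y_k=R_2Y_{k-2}$ and squares span $R_2$, there are $y\in R_1$ and $f\in Y_{k-2}$ with $y^2f\neq0$. Let $z\in R_1$ satisfy $zyf\neq 0$. Both $L(z)$ and $L(y)$ contain $zyf$ and have dimension at most one, so $L(z)=L(y)$. Such $z$ form the complement of a proper subspace, and hence span $R_1$. We conclude that $Y_k=R_1Y_{k-1}\subseteq L(y)$, and so $\widetilde N_k=L(y)$.
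\end{proof}

The following known fact is usually derived from the equality case of the Generalized Lower Bound Theorem \cite{MuraiNevo}; see \cite[Section 2.3]{NZ}. It is also a quick consequence of the lemmas above. This is the only point at which Lemma~\ref{lm:edge} enters the proof of the first main result.

\begin{corollary}\label{cor:positive}
If $1\leq k\leq d/2$ and $\Delta\in S(d-k,d-1)$, then $g_k(\Delta)\geq1$.
\end{corollary}

\begin{proof}
Take a counterexample with $d$ minimal. By Lemma~\ref{lm:missing}, $\Delta\in S(d-k-1,d-1)$. If $d>2k$, then any vertex link is a smaller counterexample, since $g_k(\lk(v))\leq g_k(\Delta)$ by Lemma~\ref{lm:count}. If $d=2k$, then $k\geq2$, because every sphere has a missing face. By Lemma~\ref{lm:edge}, any edge link is then a smaller counterexample, with $k-1$ in place of $k$.
\end{proof}

\section{Proof of the first main result}

\begin{theorem}[Novik--Zheng]\label{thm:first}
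Let $1\leq k\leq d/2$ and $\Delta\in S(d-k,d-1)$. If $d=2k$, suppose also that $\Delta$ has a missing $k$-face. Then $g_k(\Delta)=1$ if and only if $\Delta=\partial\sigma^{d-k}*\Gamma$ for a $(k-1)$-sphere $\Gamma$, or $\Delta=\partial\sigma^j*\partial\sigma^{d-j}$ with $k<j\leq d/2$.
\end{theorem}

For these two joins, $(1-t)h(\Delta,t)$ equals $(1-t^{d-k+1})h(\Gamma,t)$ and $(1-t^{d-j+1})(1+t+\dots+t^j)$, respectively. In both cases the coefficient of $t^k$ is $1$. The converse is the content of the next two propositions, in which we keep the notation of Section~3.

\subsection{Spheres with a missing $(d-k)$-face}

\begin{proposition}\label{prop:missing}
Let $1\leq k\leq d/2$, let $\Delta\in S(d-k,d-1)$ have $g_k(\Delta)=1$, and let $\tau$ be a missing $(d-k)$-face. Then $\Delta=\partial\overline{\tau}*\Gamma$ for a $(k-1)$-sphere $\Gamma$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lm:split} to the family $\G$ of active subsets of $V\setminus\tau$. Since $|V\setminus\tau|=c+k$, Lemma~\ref{lm:exchange}(1) shows that $\G$ is nonempty and satisfies (b).

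To verify (a), let $G\in\G$. We must show that $\tau$ is the only missing face inside $\tau\cup G$. Any other one has at most $d-k+1$ elements and is not contained in $\tau$, so it extends to a nonface $M\subseteq\tau\cup G$ with $|M|=d-k+1$ and $M\neq\tau$. As $|G|=k$, we can choose $\sigma\subseteq M\cap\tau$ with $|\sigma|=d-2k+1$. The vertices of $\tau$ are apexes by Lemma~\ref{lm:missing}, so the $k$-set $M\setminus\sigma$ is active by Lemma~\ref{lm:exchange}(2). It differs from $\tau\setminus\sigma$, and hence belongs to $\st(\sigma)$ by Lemma~\ref{lm:missing}. This says that $M\in\Delta$, a contradiction.
\end{proof}

\subsection{Spheres with no missing $(d-k)$-face}

\begin{proposition}\label{prop:nomissing}
Let $1\leq k<d/2$, and let $\Delta\in S(d-k-1,d-1)$ have $g_k(\Delta)=1$. Then $\Delta=\partial\sigma^j*\partial\sigma^{d-j}$ with $k<j\leq d/2$.
\end{proposition}

\begin{proof}
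Let $v$ be a vertex and $N=I_v/I$. By (S1) and Corollary~\ref{cor:positive}, $g_k(\lk(v))\geq1$, so $\widetilde N_k=0$ by Lemma~\ref{lm:count}. Hence $H=\pi(I_v)_k$, and $v$ is an apex.

Since all vertices are apexes, Lemma~\ref{lm:exchange} shows that every $k$-subset of $V$ is active, and thus a face. Therefore $I_k=0$ and $H=0$. Now $\dim R_k=g_k(\Delta)=1$ forces $c=1$, that is, $|V|=d+2$. By (S3), $\Delta=\partial\sigma^j*\partial\sigma^{d-j}$ for some $j\leq d/2$. This sphere has a missing $(d-j)$-face, so $j>k$.
\end{proof}

\section{Proof of the second main result}

We now turn to $S(k-1,2k-1)$. The following lemma is needed only for $k\geq 4$, that is, only beyond the range treated in \cite{NZ}. It is known: see Wiemeler \cite[Proposition 4.5]{Wiemeler} for polytopes, and Yu and Masuda \cite{YuMasuda} for a version for pseudomanifolds. We include a short proof.

\begin{lemma}\label{lm:local}
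Let $\Delta$ be a $(d-1)$-sphere, $d\geq2$, in which the link of every $(d-3)$-face is a $3$-cycle or a $4$-cycle. Then $\Delta$ is a join of boundaries of simplices.
\end{lemma}

\begin{proof}
For a facet $F$ and $v\in F$, let $\varphi_F(v)$ be the vertex outside $F$ for which $(F\setminus v)\cup\varphi_F(v)$ is a facet. Let $\Pi_F$ be the family of sets $\varphi_F^{-1}(w)\cup w$, where $w$ runs over the image of $\varphi_F$. These sets are pairwise disjoint, and $F$ is a facet of the join $\Sigma_F$ of the boundaries of the simplices on them.

Consider an adjacent facet $F'=(F\setminus v)\cup w$, where $w=\varphi_F(v)$. Then $\varphi_{F'}(w)=v$. For $u\in F\setminus v$, the cycle $\lk(F\setminus uv)$ passes consecutively through $w,u,v,\varphi_F(u)$. If $\varphi_F(u)=w$, it is a $3$-cycle and $\varphi_{F'}(u)=v$. Otherwise it is a $4$-cycle and $\varphi_{F'}(u)=\varphi_F(u)$. Thus $\Pi_{F'}=\Pi_F$. By (S2), the $(d-1)$-sphere $\Sigma=\Sigma_F$ does not depend on $F$, so $\Delta\subseteq\Sigma$. Applying (S2) to $\Sigma$ gives $\Delta=\Sigma$.
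\end{proof}

\begin{theorem}\label{thm:second}
Let $k\geq2$ and $\Delta\in S(k-1,2k-1)$. Then $g_k(\Delta)=1$ if and only if $\Delta=\partial\sigma^{a_1}*\partial\sigma^{a_2}*\partial\sigma^{a_3}$, where $1\leq a_i\leq k-1$ and $a_1+a_2+a_3=2k$. In particular, the join of three $3$-cycles is the only sphere in $S(2,5)$ with $g_3=1$.
\end{theorem}

\begin{proof}
For such a join, $(1-t)h(\Delta,t)=(1-t)^{-2}\prod_i(1-t^{a_i+1})$. Any two of the $a_i$ sum to more than $k$, so $g_k(\Delta)=(k+1)-\sum_i(k-a_i)=1$.

Conversely, let $g_k(\Delta)=1$. We show by induction on $k$ that $\Delta$ is a join of three boundaries of simplices; the conditions on the $a_i$ then hold because $\Delta\in S(k-1,2k-1)$. By (S1), Lemma~\ref{lm:edge}, and Corollary~\ref{cor:positive}, every edge link lies in $S(k-1,2k-3)$ and has $g_{k-1}=1$.

\smallskip\noindent
\emph{Case 1: some edge link has a missing $(k-1)$-face $\tau$.} This always happens when $k=2$. Missing faces of $\Delta$ have at most $k$ elements, so $\tau$ is a missing face of $\Delta$ by (S1). For every edge $e$ with $\partial\overline{\tau}\subseteq\lk(e)$, Proposition~\ref{prop:missing} gives
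\begin{equation}\label{eq:link}
\lk(e)=\partial\overline{\tau}*\Gamma_e\quad\text{for some $(k-2)$-sphere }\Gamma_e.
\end{equation}
Let $\G$ consist of all $(k+1)$-sets $G\subseteq V\setminus\tau$ with $\partial\overline{\tau}*\overline{G}\subseteq\Delta$. It is nonempty by \eqref{eq:link}. Given $G\in\G$ and $w\in G$, choose an edge $e\subseteq G\setminus w$. Then \eqref{eq:link} applies to $e$, and $G\setminus e$ is a facet of $\Gamma_e$. The ridge $G\setminus(e\cup w)$ of $\Gamma_e$ lies in a second facet, whose union with $e$ is a second member of $\G$ containing $G\setminus w$.

By Lemma~\ref{lm:split}, $\Delta=\partial\overline{\tau}*\Gamma$ for a $k$-sphere $\Gamma$, say with $m$ vertices. From $(1-t)h(\Delta,t)=(1-t^k)h(\Gamma,t)$ we get
\[
1=g_k(\Delta)=h_k(\Gamma)-1=h_1(\Gamma)-1=m-k-2.
\]
Thus $m=k+3$, and $\Gamma$ is a join of two boundaries of simplices by (S3).

\smallskip\noindent
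\emph{Case 2: all edge links lie in $S(k-2,2k-3)$.} Then $k\geq3$, and by induction each edge link is a join of three boundaries of simplices. This forces $2k-2\leq3(k-2)$, so this case arises only for $k\geq4$.

The link of a $(2k-3)$-face is a one-dimensional link inside an edge link, and hence is $\partial\sigma^2$ or $\partial\sigma^1*\partial\sigma^1$. By Lemma~\ref{lm:local}, $\Delta=\partial\sigma^{a_1}*\dots*\partial\sigma^{a_r}$ with $a_i\geq1$ and $\sum_i a_i=2k$. If an edge has $e_i$ vertices in the $i$-th factor, then its link is the join of those $\partial\sigma^{a_i-e_i}$ for which $e_i<a_i$. There must be exactly three such factors, because the number of factors is the number of missing faces. At most two factors disappear, so $r\leq5$. Then $\sum_i(a_i-1)=2k-r\geq2$, so some edge has $e_i<a_i$ for all $i$. Hence $r=3$.
\end{proof}

\section{Open problems}

Theorems~\ref{thm:first} and~\ref{thm:second} do not address spheres with missing faces of dimension above $d-k$. For those, \cite[Conjecture 6.1]{NZ} predicts that a sphere with $g_k=1$ bounds a ball built from simplices and one exceptional cell, whose boundary is a sphere in $S(d-k,d-1)$ with $g_k=1$. The possible boundaries of that cell are now known in all cases, but our arguments do not produce the decomposition.

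It would also be interesting to go beyond $g_k=1$. The inequality of Lemma~\ref{lm:edge} can fail when $g_k(\Delta)$ is larger. For example, if $\Gamma$ is the join of two $6$-cycles, then $\Delta=\partial\sigma^2*\Gamma\in S(2,5)$ has $g_3=7$, while its edge link $\Gamma$ has $g_2=10$.

\begin{question}
For $\Delta\in S(k-1,2k-1)$ and an edge $e$ of $\Delta$, how large can $g_{k-1}(\lk(e))$ be in terms of $g_k(\Delta)$?
\end{question}

\end{document}
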